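\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,cite}
\newcommand{\LCDM}{$\Lambda$CDM}
\newcommand{\dd}{{\rm d}}
\newcommand{\Os}{\Omega_*}

\title{\textbf{Sharp bounds on dynamical dark energy for every evolution close to $\Lambda$CDM}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit examples have shown that an expansion history with jerk $j(z)\approx1$ need not come from a dark energy with $w\approx-1$. We determine how far this implication does hold, for all spatially flat histories in a band $|j(z)-1|\le\epsilon(z)$. For a given matter density we find the exact range of $w(z)$ up to an explicit redshift. When the matter density is free, we prove that the upper edge of the band is the worst case, and obtain the exact redshift up to which the band guarantees $|1+w|\le\eta$. For constant $\epsilon$ this redshift grows as $\epsilon^{-1/3}$, with an explicit coefficient, whereas the unified dark fluid is stable up to $\ln(1+z)$ of order $1/\epsilon$. The dust-like behaviour seen in the examples at high redshift holds for every deviation of one sign, but fails in general. Finally, with the matter density of the early universe, $w$ stays near $-1$ at all redshifts if and only if the local averages of the statefinder $s$ are small. In particular $|s|\le\sigma<1$ gives the optimal bound $|1+w|\le\sigma$.
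\end{abstract}

\section{Introduction}

Since the discovery of cosmic acceleration \cite{Riess,Perlmutter}, the simplest account of it has been a cosmological constant, whose equation of state is $w=-1$. The DESI measurements of baryon acoustic oscillations have renewed interest in an evolving $w$ \cite{DESI}. It is therefore important to know how much the expansion history alone can say about this function.

Cosmography describes that history by the deceleration parameter $q$, the jerk $j$ and higher derivatives of the scale factor \cite{Visser,DunsbyLuongo}. The flat \LCDM{} model has $j=1$. The statefinder diagnostic \cite{Sahni,Alam} measures departures from it by $j-1$ and by $s=(j-1)/[3(q-\frac12)]$.

The expansion does not fix the division of the energy density into matter and dark energy \cite{Wasserman,Kunz,ShafielooLinder}. Consequently $j=1$ is shared by \LCDM{} and by the unified dark fluid, which has constant pressure \cite{LuongoQuevedo,CGM}. It is also known that a wrong matter density distorts the reconstructed $w$ at high redshift \cite{Hlozek}, and that $w$ has a pole where the dark energy density changes sign \cite{Ozulker}.

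Chakraborty, Louw, Dunsby, MacDevette and de la Cruz Dombriz \cite{Source} removed this degeneracy by imposing $w(0)=-1$, and asked whether $j\approx1$ then forces $w\approx-1$. For the two closures $j=1+3\epsilon(1+q)$ and $j=1+\epsilon$ they found instead that $w$ approaches a value near zero at high redshift. They expected other small deviations to behave similarly, and questioned the statefinder diagnostic on this basis. Worsley, Chakraborty and Dunsby \cite{Worsley} have since fitted these closures and a third, $j=1+3\epsilon(q-\frac12)$, to DESI, supernova and Planck data. A family linear in $q$ has been studied in $f(Q)$ gravity \cite{Khyllep}. The relation between $j$ and the quintessence potential was worked out in \cite{CDS1,CDS2}, where it is also shown that nearly flat potentials give $j\approx1$.

Each of these studies assumes a closure or a class of fields. In this article $j(z)$ is an arbitrary continuous function, and the question is the following:
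\begin{itemize}
\item \emph{If we know only that $|j(z)-1|\le\epsilon(z)$, what exactly can we conclude about $w(z)$? Which kinematical condition is equivalent to $w(z)\approx-1$?}
\end{itemize}
We answer the first part with bounds that are attained, and the second with a two-sided estimate in terms of $s$. The use of differential inequalities follows Catto\"en and Visser \cite{CattoenVisser}, who bounded the Hubble flow from assumed bounds on the equation of state, and Sen and Scherrer \cite{SenScherrer}, who bounded the matter density from the weak energy condition. Here the inference runs from the kinematics to $w$.

Section \ref{sec:cond} sets up the problem. Section \ref{sec:bounds} derives the sharp bounds, first with the matter density specified and then with it free. Section \ref{sec:high} compares the robustness of \LCDM{} with that of the unified dark fluid, and classifies the behaviour at high redshift. Section \ref{sec:s} treats the statefinder. Section \ref{sec:desi} evaluates the bounds in the DESI redshift range, and section \ref{sec:concl} concludes.

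\section{On the conditions $j(z)\approx1$ and $w(z)\approx-1$}\label{sec:cond}

As in \cite{Source}, we consider a flat, expanding Friedmann universe containing separately conserved dust and dark energy. Let $x=\ln(1+z)\ge0$, let a prime denote $\dd/\dd x$, and put $E=H^2/H_0^2$ and $m=\Omega_{m0}\in(0,1)$. In units of the present critical density, the dark energy has density $R$ and pressure $-L$, where
\begin{equation}\label{RL}
R=E-me^{3x},\qquad L=E-\tfrac13E',\qquad w=-\frac LR\,.
\end{equation}
The cosmographic parameters are
\begin{equation}
1+q=\frac{E'}{2E}\,,\qquad \delta\equiv j-1=\frac{E''-3E'}{2E}\,.
\end{equation}
Introduce $D=\frac13e^{-3x}E'$ and $\mu=\frac23\delta E$. Direct differentiation gives
\begin{equation}\label{DL}
E=De^{3x}+L,\qquad R=L+(D-m)e^{3x},\qquad D'=e^{-3x}\mu,\qquad L'=-\mu\,,
\end{equation}
with
\begin{equation}
D(0)=\Os\equiv\tfrac23(1+q_0),\qquad L(0)=1-\Os\,.
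\end{equation}
Thus $D$ and $L$ are the matter density and the cosmological constant of the \LCDM{} model that is tangent to the history at $x$. Neither depends on $m$. The function $D$ is a differential form of the $Om$ diagnostic \cite{Om,SenScherrer}.

For $\delta=0$, denoted by a superscript $(0)$, both are constant and
\begin{equation}\label{w0}
w^{(0)}=-\frac{1-\Os}{1-\Os+(\Os-m)e^{3x}}\,.
\end{equation}
This is \LCDM{} if $m=\Os$ and the unified dark fluid if $m<\Os$. The choice $m=\Os$ is the condition $w(0)=-1$ of \cite{Source}.

Let $u=-L/E=(2q-1)/3$ be the total equation of state. From \eqref{DL},
\begin{subequations}
\begin{align}
E'&=3(1+u)E, & u'&=\tfrac23\delta-3u(1+u),\label{ueq}\\
R'&=3(R-L), & w'&=\frac{\mu}{R}-3w(1+w).\label{weq}
\end{align}
\end{subequations}
The last equation is the usual expression for $j$ in terms of $w$ and $w'$ \cite{Sahni,CDS1}.

Fix $q_0\in(-1,\frac12)$ and a continuous tolerance $\epsilon(x)\ge0$ with
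\begin{equation}\label{small}
\sup\epsilon<\tfrac92\Os(1-\Os)\,.
\end{equation}
For $\Os=0.3$ the right-hand side is $0.945$, so this is a mild restriction. The \emph{band} is the set of all histories with this $q_0$ and with continuous $\delta$ satisfying $|\delta(x)|\le\epsilon(x)$. Its two \emph{edges} are $\delta=\pm\epsilon(x)$, and their quantities carry a subscript $\pm$.

By \eqref{small}, $u'>0$ whenever $u$ equals its initial value $\Os-1$. Also $u'<0$ whenever $u\ge1$. Every history in the band therefore exists for all $x\ge0$, with
\begin{equation}\label{pos}
\Os\le1+u\le2,\qquad E>0,\qquad D=(1+u)e^{-3x}E>0\,.
\end{equation}

We shall use the standard comparison principle in the following form. Suppose that $f_i'=g_i-3f_i(1+f_i)$ for $i=1,2$, with $g_1\le g_2$ and $f_1(0)\le f_2(0)$. Then $f_1\le f_2$, because the difference obeys the linear equation
\begin{equation}\label{comp}
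(f_2-f_1)'=(g_2-g_1)-3(1+f_1+f_2)(f_2-f_1)\,.
\end{equation}
Applying this to \eqref{ueq} and integrating, we obtain throughout the band
\begin{equation}\label{order}
u_-\le u\le u_+,\qquad E_-\le E\le E_+,\qquad |\mu|\le\mu_+,\qquad L\ge L_+\,.
\end{equation}

Two epochs will be important. We write $x_p$ for the first zero of $R_-$, and $x_c$ for the first zero of $L_+$, with the value $\infty$ if there is no zero. The corresponding redshifts are $z_p$ and $z_c$. The first depends on $m$. The second, at which $q_+=\frac12$, does not.

\section{Almost \LCDM{} cosmologies with arbitrary jerk}\label{sec:bounds}

\subsection{Matter density specified}

Fix $m$. For $x<x_p$, Eq.~\eqref{order} gives $0<R_-\le R\le R_+$. Since $E=R+me^{3x}$,
\begin{equation}
\frac{\mu}{R}=\frac23\delta\left(1+\frac{me^{3x}}{R}\right)\ge-\frac23\epsilon\left(1+\frac{me^{3x}}{R_-}\right)=\frac{\mu_-}{R_-}\,.
\end{equation}
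All histories have the same $w(0)$, so the comparison principle applied to \eqref{weq} yields $w\ge w_-$. If also $x<x_c$, then $L\ge L_+>0$, and therefore $-w=L/R\ge L_+/R_+=-w_+$.

Along the family $\delta=\theta\epsilon(x)$, $-1\le\theta\le1$, the value $w(x)$ depends continuously on $\theta$, so every intermediate value occurs. On any interval $[0,X]$ with $X<x_p$, $R$ is bounded away from zero and $L$ is bounded, uniformly over the band. On the other hand $L_-\ge1-\Os>0$, so $w_-\to-\infty$ as $x$ increases to a finite $x_p$. We have shown:
\begin{itemize}
\item \textbf{Result 1.} \emph{For $x<\min\{x_p,x_c\}$, the values of $w(x)$ over the band fill exactly the interval $[w_-(x),w_+(x)]$. The band gives a finite bound on $|w|$ over $[0,X]$ if and only if $X<x_p$.}
\end{itemize}

\subsection{Matter density left free}\label{sec:free}

A large value of $|1+w|$ might only reflect an unsuitable choice of $m$. To exclude this, fix $0<\eta<1$ and call a history \emph{$\eta$-close to \LCDM{} on $[0,X]$} if, for some $m\in(0,1)$, $R$ has no zero and $|1+w|\le\eta$ on $[0,X]$.

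Since $R(0)>0$, these conditions say that $L>0$ and $L/(1+\eta)\le R\le L/(1-\eta)$. By \eqref{DL}, the last two inequalities are equivalent to $A(x)\le m\le B(x)$, where
\begin{equation}\label{AB}
A=D-ae^{-3x}L,\qquad B=D+be^{-3x}L,\qquad a=\frac{\eta}{1-\eta},\qquad b=\frac{\eta}{1+\eta}\,.
\end{equation}
If $L>0$, then $\min B>0$ by \eqref{pos}, and $\min B\le B(0)<1$. So $m=\min B$ is an allowed matter density. A history in the band is thus $\eta$-close on $[0,X]$ if and only if
\begin{equation}\label{crit}
L>0\ \text{ on }[0,X]\qquad\text{and}\qquad\max_{[0,X]}A\le\min_{[0,X]}B\,.
\end{equation}

We now look for the history that is hardest to reconcile with \eqref{crit}. If $X\ge x_c$, the upper edge already violates the first condition. Suppose then that $X<x_c$, so that $L\ge L_+>0$, and let $0\le x_1\le x_2\le X$. Integrating \eqref{DL} from $x_1$ to $x_2$ gives
\begin{subequations}
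\begin{align}
A(x_2)-B(x_1)&=\int_{x_1}^{x_2}\left(e^{-3\xi}+ae^{-3x_2}\right)\mu\,\dd\xi-\left(ae^{-3x_2}+be^{-3x_1}\right)L(x_1)\,,\label{pair1}\\
A(x_1)-B(x_2)&=-\int_{x_1}^{x_2}\left(e^{-3\xi}-be^{-3x_2}\right)\mu\,\dd\xi-\left(ae^{-3x_1}+be^{-3x_2}\right)L(x_1)\,.\label{pair2}
\end{align}
\end{subequations}
The kernel in \eqref{pair2} is positive, because $b<1$, and is smaller than the kernel in \eqref{pair1}. The bracket multiplying $L(x_1)$ in \eqref{pair2} exceeds that in \eqref{pair1} by $(a-b)(e^{-3x_1}-e^{-3x_2})\ge0$. Using $|\mu|\le\mu_+$ and $L\ge L_+>0$, we can therefore bound \emph{both} expressions by the same quantity:
\begin{equation}\label{key}
\max\{A(x_2)-B(x_1),\,A(x_1)-B(x_2)\}\le A_+(x_2)-B_+(x_1)\,.
\end{equation}
Hence \eqref{crit} holds for the whole band as soon as it holds for the upper edge. Finally $A_+'=e^{-3x}[(1+a)\mu_++3aL_+]>0$, so $A_+$ is largest at $X$. This proves our main result:
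\begin{itemize}
\item \textbf{Result 2.} \emph{Every history in the band is $\eta$-close to \LCDM{} on $[0,X]$ if and only if the single history $j=1+\epsilon(x)$ is. This happens if and only if $X<x_c$ and $A_+(X)\le\min_{[0,X]}B_+$.}
\end{itemize}
In particular, an oscillating jerk can never do worse than the upper edge. Moreover, a band can give this guarantee on every interval only if $x_c=\infty$. Since $E_+\ge E^{(0)}\ge\Os e^{3x}$, this requires
\begin{equation}
\int_0^\infty\epsilon(z)(1+z)^2\,\dd z\le\frac{3(1-\Os)}{2\Os}\,,
\end{equation}
which excludes every band of constant nonzero width.

\subsection{Bands of constant width}

In this subsection and in section \ref{sec:high}, $\epsilon>0$ is constant. For constant $\delta=d$ the expansion rate is known \cite{Zhai,Source}:
\begin{gather}
E_d=\alpha_de^{p_dx}+\beta_de^{-r_dx},\qquad L_d=\tfrac13\left(\beta_dp_de^{-r_dx}-\alpha_dr_de^{p_dx}\right),\label{Ed}\\
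\kappa_d=\sqrt{9+8d},\quad p_d=\frac{\kappa_d+3}{2},\quad r_d=\frac{\kappa_d-3}{2},\quad\alpha_d=\frac{3\Os+r_d}{\kappa_d},\quad\beta_d=1-\alpha_d\,.\nonumber
\end{gather}
We omit the subscript of these five constants for $d=\epsilon$, and write a minus sign for $d=-\epsilon$. Note that $pr=2\epsilon$, so $r\le2\epsilon/3$. Condition \eqref{small} reads $|6\Os-3|<\kappa_-$, which makes $\alpha_-$ and $\beta_-$ positive.

Setting $L_+=0$ gives
\begin{equation}\label{zc}
(1+z_c)^\kappa=\frac{p\,(p-3\Os)}{r\,(3\Os+r)}\,.
\end{equation}
Use the variable $y=e^{\kappa(x-x_c)}$, whose present value is $y_0=(1+z_c)^{-\kappa}$, and put $\gamma=r/p$. Substituting \eqref{Ed} in \eqref{AB}, we find $A_+=K\Phi_{-a}(y)$ and $B_+=K\Phi_b(y)$, where $K=\frac13\alpha pe^{rx_c}$ and
\begin{equation}
\Phi_c(y)=y^{r/\kappa}\left[1-\frac{\gamma^2}{y}+c\gamma\,\frac{1-y}{y}\right].
\end{equation}
Since $\mu_+/L_+=(r+py)/(1-y)$, we also have
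\begin{equation}
B_+'=(1-b)e^{-3x}L_+\left[\frac{r+py}{1-y}-3\eta\right].
\end{equation}
The bracket increases with $y$. On $[y_0,1]$, therefore, $B_+$ decreases until
\begin{equation}
y_1=\max\left\{y_0,\ \frac{3\eta-r}{p+3\eta}\right\}
\end{equation}
and increases afterwards. The condition of Result 2 holds for $y\le y_1$, since $A_+<B_+$. For $y_1<y<1$ it reads $\Phi_{-a}(y)\le\Phi_b(y_1)$. Now $\Phi_{-a}$ is increasing, with $\Phi_{-a}(y_1)<\Phi_b(y_1)<\Phi_b(1)=\Phi_{-a}(1)$. So the condition holds precisely up to the unique root $y_\eta\in(y_1,1)$ of
\begin{equation}\label{yeta}
\Phi_{-a}(y_\eta)=\Phi_b(y_1)\,.
\end{equation}

As $\epsilon\to0$ at fixed $\eta$, we have $y_1\to b$, and $(\Phi_c-1)/\gamma\to\ln y+c(1-y)/y$ uniformly on compact subsets of $(0,1]$. Equation \eqref{yeta} becomes
\begin{equation}
\ln y-a\,\frac{1-y}{y}=\ln b+1-b\,.
\end{equation}
The left-hand side is strictly increasing, so $y_\eta$ converges to the root. This root is found by writing the equation as $(a/y)e^{a/y}=(a/b)e^{a+b-1}$. Lastly, $(\kappa-3)x_c\to0$, so the exponent $\kappa$ in \eqref{zc} can be replaced by $3$ at leading order. In summary:
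\begin{itemize}
\item \textbf{Result 3.} \emph{All histories with $|j-1|\le\epsilon$ are $\eta$-close to \LCDM{} up to redshift $Z$ if and only if
\begin{equation}\label{zeta}
Z\le z_\eta\equiv y_\eta^{1/\kappa}(1+z_c)-1\,.
\end{equation}
As $\epsilon\to0$, with $W$ the Lambert function,
\begin{equation}\label{lambert}
(1+z_\eta)^3\sim\frac{9(1-\Os)}{2\Os\,\epsilon}\;\frac{a}{W\!\left(\frac ab\,e^{a+b-1}\right)}\,.
\end{equation}}
\end{itemize}
The last factor is about $\eta/W(1/e)\approx3.59\,\eta$ for small $\eta$, and tends to $1$ as $\eta\to1$. The closure $j=1+\epsilon$, introduced in \cite{Source} as an example, is thus the extremal history of the general problem.

\section{Cosmic evolution at high redshift}\label{sec:high}

\subsection{Robustness of \LCDM{} and of the unified dark fluid}

Ref.~\cite{Source} suggested that the unified dark fluid is the more robust of the two models with $j=1$. We can now quantify this. The pole $x_p$ is the root of
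\begin{equation}\label{pole}
\alpha_-e^{r_-x}+\beta_-e^{-p_-x}=m\,.
\end{equation}
It is unique, because the left-hand side decreases from $1$ to $0$. Below we use $r_d=\frac23d+O(d^2)$ and $\alpha_d=\Os+O(d)$.

First take $m=\Os$. Let $\epsilon\to0$ while holding fixed
\begin{equation}
\tau=\frac{2\Os}{3(1-\Os)}\,\epsilon\,xe^{3x}>0\,.
\end{equation}
Then $x\to\infty$ and $\epsilon e^{3x}\to0$. Equation \eqref{Ed} gives $L_\pm\to1-\Os$ and $R_\pm\to(1-\Os)(1\pm\tau)$. Hence $w_\pm\to-1/(1\pm\tau)$ for $\tau<1$, and the value of $\tau$ at the pole tends to $1$. The latter implies $3x_p\sim\ln(1/\epsilon)$, and so determines $e^{3x_p}$ at leading order.

Next take $m<\Os$, and put $c_*=\frac32\ln(\Os/m)$. At $x=c/\epsilon$ the left-hand side of \eqref{pole} tends to $\Os e^{-2c/3}$, so $\epsilon x_p\to c_*$. Fix $0<c<c_*$. For $x\le c/\epsilon$ and small $\epsilon$, Eq.~\eqref{order} shows that $e^{-3x}R$ is bounded below by a positive constant and that $e^{-3x}E\le e^{2c/3}$. Thus $|\mu|=O(\epsilon e^{3x})$, and \eqref{DL} gives, uniformly over the band,
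\begin{equation}
e^{-3x}\big(L-L^{(0)}\big)=O(\epsilon),\qquad e^{-3x}\big(R-R^{(0)}\big)=O\big(\epsilon(1+x)\big)\,.
\end{equation}
Since $L^{(0)}/R^{(0)}=O(e^{-3x})$, it follows that
\begin{equation}
w-w^{(0)}=-\frac{L-L^{(0)}}{R}+\frac{L^{(0)}}{R^{(0)}}\,\frac{R-R^{(0)}}{R}=O(\epsilon)\,.
\end{equation}
\begin{itemize}
\item \textbf{Result 4.} \emph{As $\epsilon\to0$, control of $w$ is lost at
\begin{equation}
(1+z_p)^3\sim\frac{9(1-\Os)}{2\Os\,\epsilon\ln(1/\epsilon)}\quad(m=\Os),\qquad\ln(1+z_p)\sim\frac{3}{2\epsilon}\ln\frac{\Os}{m}\quad(m<\Os).
\end{equation}
In the second case, for each $c<c_*$, every history in the band obeys $|w-w^{(0)}|\le C\epsilon$ for $x\le c/\epsilon$, where $C$ depends only on $c$, $m$ and $\Os$.}
\end{itemize}
The unified dark fluid is therefore stable up to an exponentially larger redshift than \LCDM{}. Comparison with \eqref{lambert} shows that, for \LCDM{}, the best choice of $m$ removes the logarithm but cannot improve the power of $\epsilon$.

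\subsection{Which deviations end as dust?}

We now set $m=\Os$, as in \cite{Source}, and let $x\to\infty$ at fixed $\epsilon$. From \eqref{DL} and \eqref{pos}, $D'/D=\delta/(1+q)$, so that
\begin{equation}\label{Dexp}
D(x)=\Os\exp\int_0^x\frac{j-1}{1+q}\,\dd\xi\,.
\end{equation}
Suppose that $D'$ is absolutely integrable, and let $D_\infty$ be the limit of $D$. By dominated convergence,
\begin{equation}
e^{-3x}L=e^{-3x}L(0)-\int_0^xe^{-3(x-\xi)}D'(\xi)\,\dd\xi\longrightarrow0\,.
\end{equation}
Thus $e^{-3x}R\to D_\infty-m$, and
\begin{equation}\label{dust}
w\to0\quad\text{whenever}\quad D_\infty\ne m\,.
\end{equation}

\emph{Integrable deviations.} If $\int_0^\infty|\delta|\,\dd x<\infty$, then \eqref{pos} and \eqref{Dexp} show that $D$ is bounded and that $D'$ is absolutely integrable. So \eqref{dust} applies unless the integral in \eqref{Dexp} tends to zero.

\emph{Negative deviations.} Let $\delta\le0$, not identically zero. Then $D$ is positive and nonincreasing with $D_\infty<m$, so $w\to0$. The derivative $R'=3(D-m)e^{3x}$ is zero as long as $D=m$ and negative afterwards, and $R\to-\infty$. Hence $R$ has exactly one zero. It is a pole of $w$, because $L\ge L(0)>0$.

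\emph{Positive deviations.} Let $\delta\ge0$, not identically zero. Now $R'\ge0$, so there is no pole, and $D$ increases to a limit greater than $m$. If the limit is finite, $w\to0$. If it is infinite, the matter fraction $\Omega_m=m(1+u)/D$ tends to zero, and $w=u/(1-\Omega_m)$ has the same limit points as $u$. These lie in $[0,r/3]$, because $u^{(0)}\le u\le u_+$, $u^{(0)}\to0$ and $u_+\to r/3$. For constant $\delta=d\in(0,\epsilon]$ the limit is $r_d/3$, which covers $(0,r/3]$.

\emph{Other deviations.} Let $f\le0$ be any $C^1$ function on $[0,\infty)$ with $f$ and $f'$ bounded, $f(0)=-1$ and $f'(0)=0$. Prescribe $w=-1$ for $x\le x_1$ and $w=f(x-x_1)$ afterwards, and define
\begin{equation}
R=(1-m)\exp\left[3\int_0^x(1+w)\,\dd\xi\right],\qquad E=me^{3x}+R\,.
\end{equation}
This history has the required $q_0$. Since $e^{-3x}R$ is nonincreasing, $R/E\le(1-m)e^{-3x_1}/m$ for $x\ge x_1$. By \eqref{weq}, $\delta=\frac32(R/E)[w'+3w(1+w)]$, which vanishes before $x_1$ and is $O(e^{-3x_1})$ afterwards. For large $x_1$ the history therefore lies in the band.

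Finally, suppose that $w$ has a limit $w_\infty>0$. Then $e^{-3x}|R|\to\infty$ by \eqref{weq}, so $\Omega_m\to0$ and $u\to w_\infty$. Thus $w_\infty\le r/3$. Collecting the cases:
\begin{itemize}
\item \textbf{Result 5.} \emph{Let $w(0)=-1$, $|j-1|\le\epsilon$ and $j\not\equiv1$.}
\begin{enumerate}
\item[(i)] \emph{If $j\ge1$, then $w$ has no pole, and all its limit points at high redshift lie in $[0,r/3]\subset[0,2\epsilon/9]$.}
\item[(ii)] \emph{If $j\le1$, then $w$ has exactly one pole, and $w\to0$.}
\item[(iii)] \emph{If $j-1$ is absolutely integrable in $x$, then $w\to0$ unless $\int_0^\infty\frac{j-1}{1+q}\,\dd x=0$.}
\item[(iv)] \emph{Over the whole band, the finite limits of $w$ fill exactly $(-\infty,r/3]$. Every profile $f$ as above occurs, after a shift in $x$.}
\end{enumerate}
\end{itemize}
Parts (i)--(iii) prove the expectation of \cite{Source} for large classes of deviations, which contain both examples given there. Part (iv) shows that it is false in general. However small $\epsilon$ is, $w$ may tend to $-1$, tend to a phantom value, or oscillate for ever.

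\section{On the statefinder condition $s(z)\approx0$}\label{sec:s}

No uniform bound $|j-1|\le\epsilon$ controls $w$ at all redshifts. We now drop the band and look for a kinematical quantity that does. Since $q-\frac12=-\frac32L/E$ and $j-1=-\frac32L'/E$,
\begin{equation}
s=\frac{L'}{3L}\,.
\end{equation}
This is the known relation between $s$ and the total pressure \cite{Alam}. Suppose that $q<\frac12$, so that $L>0$. By \eqref{weq}, the variable $v=R/L=-1/w$ satisfies the linear equation $v'=3(1-s)v-3$. For $x\le X$ its solution is
\begin{equation}\label{vsol}
v(x)=v(X)\,e^{-3\int_x^X(1-s)}+3\int_x^Xe^{-3\int_x^\xi(1-s)}\,\dd\xi\,.
\end{equation}
If $|s|\le\sigma<1$ and $v(X)$ lies in $[1/(1+\sigma),1/(1-\sigma)]$, then \eqref{vsol} keeps $v(x)$ in the same interval. The bound $|1+w|\le\sigma$ therefore propagates from high to low redshift. In the opposite direction, the difference of two solutions grows at least as fast as $(1+z)^{3(1-\sigma)}$. The condition $w(0)=-1$ is thus imposed at the unstable end of the evolution.

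Consider now the whole past. If $|1+w|\le\eta<1$ for all $x\ge0$, then $L>0$ and $e^{-3x}R\to0$. It is therefore necessary that
\begin{equation}\label{early}
q<\tfrac12\ \text{ for all }x,\qquad m=m_\infty\equiv\lim_{x\to\infty}e^{-3x}E>0\,.
\end{equation}
In other words, there must be an early matter era, and $m$ must be the matter density of that era.

Assume \eqref{early}. Integrating $(e^{-3x}E)'=-3e^{-3x}L$ to infinity gives $R=3\int_x^\infty e^{-3(\xi-x)}L\,\dd\xi$, that is,
\begin{equation}\label{wint}
-\frac1{w(x)}=3\int_0^\infty\exp\left(-3\lambda+3\int_x^{x+\lambda}s\,\dd\xi\right)\dd\lambda\,.
\end{equation}
If $|s|\le\sigma<1$, the right-hand side lies between $1/(1+\sigma)$ and $1/(1-\sigma)$. For constant $s$ it gives $1+w=s$.

To obtain an equivalence, define
\begin{equation}
N=\sup_{x\ge0}|1+w(x)|,\qquad S=\sup_{x\ge0,\ 0\le\lambda\le1}\left|\int_x^{x+\lambda}s\,\dd\xi\right|.
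\end{equation}
Splitting into unit intervals shows that $|\int_x^{x+\lambda}s\,\dd\xi|\le S(1+\lambda)$ for every $\lambda\ge0$. For $S<1$, Eq.~\eqref{wint} then gives $(1-S)e^{-3S}\le-w\le(1+S)e^{3S}$. Here $1-(1-S)e^{-3S}\le4S\le(1+S)e^{3S}-1$. Conversely, for $N<1$, the relation $L=-wR$ and Eq.~\eqref{weq} give
\begin{equation}
\int_x^{x+\lambda}s\,\dd\xi=\int_x^{x+\lambda}(1+w)\,\dd\xi+\frac13\ln\frac{w(x+\lambda)}{w(x)}\,.
\end{equation}
We conclude:
\begin{itemize}
\item \textbf{Result 6.} \emph{The conditions \eqref{early} are necessary for $N<1$. When they hold, $|s|\le\sigma<1$ implies $|1+w|\le\sigma$ at all redshifts, and this bound is optimal. Moreover,
\begin{equation}
N\le(1+S)e^{3S}-1\quad\text{if }S<1,\qquad S\le N+\frac13\ln\frac{1+N}{1-N}\quad\text{if }N<1\,.
\end{equation}
Hence $w$ is uniformly close to $-1$ if and only if $S$ is small.}
\end{itemize}
In both examples of \cite{Source}, with $\epsilon>0$, $q$ crosses $\frac12$ and $s$ diverges. They are close to \LCDM{} in $j$ but not in $s$. By contrast, the third closure of \cite{Worsley} has constant $s=\epsilon$, and for $m=m_\infty$ it is the model with constant $w=-1+\epsilon$.

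\section{Consequences in the DESI redshift range}\label{sec:desi}

Table \ref{tab} evaluates Eqs.~\eqref{zc}, \eqref{zeta} and \eqref{pole} for three bands. The first two use $q_0=-0.647$ and $j_0=1.035^{+0.219}_{-0.227}$, the values from \cite{Mukherjee} adopted in \cite{Source}. One band reaches the central value of $j_0$, and the other contains its error bar. The third band contains the interval $j=1.008^{+0.024}_{-0.023}$, found with $q_0=-0.520$ in \cite[Table II]{Worsley}. These published errors refer to the present jerk or to a constant jerk. Treating them as uniform bands is only an illustration, and we perform no fit.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
$q_0$ & $\epsilon$ & $z_p$ (for $m=\Os$) & $z_\eta$ (for $\eta=0.1$) & $z_c$\\
\midrule
$-0.647$ & $0.035$ & $3.1$ & $3.8$ & $6.2$\\
$-0.647$ & $0.254$ & $1.4$ & $1.1$ & $2.4$\\
$-0.520$ & $0.032$ & $2.9$ & $3.3$ & $5.5$\\
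\bottomrule
\end{tabular}
\caption{The first possible pole when $w(0)=-1$; the largest redshift up to which some matter density always gives $|1+w|\le0.1$; and the redshift at which the upper edge has zero pressure.}
\label{tab}
\end{table}

The highest effective redshift of the DESI measurements is $2.33$ \cite{DESI}. For the third band, Result 1 shows that the choice $w(0)=-1$ leaves $w(2.33)$ anywhere between about $-2.55$ and $-0.55$. Yet by Result 3, every history in this band has a matter density for which $|1+w|\le0.1$ over the whole DESI range. Conversely, a history with this $q_0$ that admits no such matter density must have $|j-1|>0.032$ somewhere in that range. This statement involves no parametrization of $w$.

Two extensions are useful for applications. First, suppose that $q_0$ is only known to lie in a closed interval on which \eqref{small} holds. Start the upper edge from the largest value and the lower edge from the smallest. The inequalities \eqref{order} still hold, and so do Results 1 and 2.

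Second, known radiation and curvature terms $G=\Omega_{r0}e^{4x}+\Omega_{k0}e^{2x}$ can be included. Replace $E$ by $E-G$ in the definitions of $R$, $L$, $D$ and $m_\infty$, and put $\delta=j-1-2\Omega_r(z)+\Omega_k(z)$. The equations for $D'$ and $L'$ are unchanged, and
\begin{equation}
E=E^{(0)}+\frac23\int_0^x\left(e^{3(x-\xi)}-1\right)\delta\,E\,\dd\xi\,.
\end{equation}
The kernel is nonnegative, so Gr\"onwall's inequality gives $E\le E_+$ whenever $E>0$. The proof of Result 2 then applies to all histories with $E>0$ and $D>0$. Result 6 also holds, with $s$ defined as $L'/(3L)$ and $q<\frac12$ replaced by $L>0$. The closed formulae and Results 4 and 5 refer to the model without these terms.

\section{Conclusion}\label{sec:concl}

We have determined what a bound on $j-1$ implies for the dark energy equation of state, without assuming any form for $j(z)$. With the matter density specified, the two edges of the band give the exact range of $w$ below $\min\{z_p,z_c\}$. With it free, the upper edge alone decides whether every history can be read as almost \LCDM{}. For a band of width $\epsilon$ this is possible exactly up to the redshift \eqref{zeta}, which grows as $\epsilon^{-1/3}$.

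The inequivalence found in \cite{Source} thus has two separate causes. One is the condition $w(0)=-1$, which is imposed at the unstable end of the evolution. The other is that $j-1$ compares changes in the pressure with the total density, which is dominated by matter at high redshift. No choice of the matter density removes the second cause. Both disappear when the matter density is fixed in the early universe and closeness is measured by $s$. Kinematical and dynamical closeness to \LCDM{} are then equivalent.

Our analysis concerns the background only. Whether a matter density allowed by \eqref{crit} is the physical one must be decided by other data, such as the microwave background or the growth of structure.

\end{document}
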